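\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\SD}{\mathcal D}
\newcommand{\SE}{\mathcal E}
\newcommand{\SH}{\mathcal H}
\newcommand{\SK}{\mathcal K}
\newcommand{\SO}{\mathcal O}
\newcommand{\SR}{\mathcal R}
\newcommand{\SU}{\mathcal U}
\newcommand{\SY}{\mathcal Y}
\newcommand{\SZ}{\mathcal Z}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
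\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[The Lorentzian Calder\'on problem on vector bundles]{A short proof of uniqueness for the Lorentzian Calder\'on problem on vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gomes and Oksanen proved that, on a Lorentzian cylinder close to one satisfying a curvature bound, the Dirichlet-to-Neumann map of a connection wave operator determines the connection and the potential up to gauge. We give a simpler proof. One Carleman estimate yields a bounded, support preserving correspondence between the finite energy waves of two operators with the same boundary data, and a scaling argument shows that this correspondence acts pointwise. The proof needs no propagation of singularities at the boundary, no exact controllability and no Gaussian beams. It also removes two of the five hypotheses and enlarges the recovery domain.
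\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
This paper gives a short proof of the main theorem of Gomes and Oksanen \cite{GO}, which recovers a time-dependent connection and potential from boundary measurements of waves. We begin with the setting of that theorem.

Let $M_0$ be a compact connected $n$-dimensional manifold with smooth boundary, and let
\begin{equation}\label{eq:cylinder}
M=[-T,T]\times M_0,\qquad g=c(t,x)\bigl(-dt^2+g_0(t,x,dx)\bigr),
\end{equation}
where $c>0$ and the Riemannian metrics $g_0(t,\cdot)$ are smooth in all variables. Write $\Sigma=(-T,T)\times\pa M_0$, and let $\nu$ be the outward unit normal to $\Sigma$.

Let $E$ be a Hermitian bundle of rank $N$ over $M$ whose structure group is reduced to a Lie subgroup $G\subseteq U(N)$. Thus $E$ has a distinguished class of orthonormal frames, the \emph{$G$-frames}. A connection is \emph{compatible} if its parallel transport takes $G$-frames to $G$-frames. A section of $\End(E)$ is a \emph{$G$-section} if its matrix in a $G$-frame lies in $G$, and a smooth Hermitian section of $\End(E)$ is a \emph{potential}. A compatible connection $\nabla$ and a potential $V$ define the formally self-adjoint operator
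\[
P=\Box+V,\qquad \Box=\nabla^*\nabla .
\]
For $f\in C_c^\infty(\Sigma;E)$, let $u_f^\pm$ solve
\begin{equation}\label{eq:wave}
Pu_f^\pm=0,\qquad u_f^\pm|_\Sigma=f,\qquad u_f^\pm=0\ \text{ near }t=\mp T .
\end{equation}
The \emph{Dirichlet-to-Neumann map} is $\Lambda f=\nabla_\nu u_f^+|_\Sigma$.

Let $J^+(p)$ and $J^-(p)$ be the causal future and past of $p$ in $M$, and put
\begin{equation}\label{eq:D}
\begin{gathered}
\SE_p=M\setminus(J^+(p)\cup J^-(p)),\\
\SD=\{p\in M:\overline{\SE_p}\subset(-T,T)\times M_0\}.
\end{gathered}
\end{equation}
We label the hypotheses on $g$ so as to match \cite{GO}.
\begin{enumerate}
\item[(H1)] The curvature tensor satisfies $g(R(L,v)v,L)\le0$ whenever $L$ is null, $v$ is spacelike and $g(L,v)=0$.
\item[(H2)] Two points joined by a null geodesic are joined by no other causal path. For each $p\in M$, the map $\exp_p$ takes the spacelike vectors in its domain diffeomorphically onto $\SE_p$.
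\item[(H5$'$)] Some slice $\{t=T_1\}$ is contained in $\SD$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $(M,g)$ be of the form \eqref{eq:cylinder} and satisfy \textup{(H1)}, \textup{(H2)} and \textup{(H5$'$)}. Let $\tilde g$ be a smooth metric sufficiently close to $g$ in $C^2$, and form the wave operators and the set $\SD$ using $\tilde g$. Let $\nabla_1,\nabla_2$ be compatible connections and $V_1,V_2$ potentials such that
\[
\Lambda_1f=\Lambda_2f\qquad\text{for all }f\in C_c^\infty(\Sigma;E).
\]
Then there is a smooth $G$-section $A$ on a neighbourhood $\SU$ of $\SD$ in $M$ with
\[
A^*\nabla_1A=\nabla_2,\qquad A^*V_1A=V_2,\qquad A|_{\SU\cap\Sigma}=\Id .
\]
\end{thm}

This contains \cite[Theorem~1.1]{GO}. That theorem has two further hypotheses: (H3), which reserves an initial interval $(-T,T_0)$ for control, and (H4), which limits the order of contact of null geodesics with the boundary. Its recovery domain consists of the points with $\overline{\SE_p}\cap\pa M\subset(T_0,T)\times\pa M_0$, and its hypothesis (H5) asks that this domain contain a slice. Since $\pa M$ includes the faces $t=\pm T$, that domain is a subset of $\SD$, and (H5) implies (H5$'$). As in \cite[Proposition~3.1]{GO}, the cones in the conclusion are those of the metric that defines the operator.

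\subsection{Examples}
The hypotheses hold for the Minkowski metric when $M_0\subset\RR^n$ is a smooth convex body and $T>\operatorname{diam}M_0$. The convexity need not be strict. They also hold for $-dt^2+g_0(x)$ when $(M_0,g_0)$ is simply connected, has nonpositive sectional curvature and strictly convex boundary, and $T>\operatorname{diam}M_0$. In both cases one can take $T_1=0$.

\subsection{Relation to existing literature}
For scalar potentials, uniqueness under curvature bounds is due to Alexakis, Feizmohammadi and Oksanen \cite{AFO1,AFO2}, whose method was inspired by the Boundary Control method of Belishev \cite{Bel}. To our knowledge the only previous proof for bundles is that of \cite{GO}, which follows the same plan. A wave is steered exactly to a Dirac mass at $p$. Unique continuation in $\SE_p$ shows that the same control focuses the wave of the second operator, and Gaussian beams then identify the coefficients. The steering requires exact controllability in Sobolev spaces of negative order. For this, the theorems of Melrose--Sj\"ostrand \cite{MS} and Bardos--Lebeau--Rauch \cite{BLR} have to be extended to bundles.

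We keep from \cite{AFO1,GO} the idea of testing against waves that concentrate at a point, but we never steer a wave to a singular state. The starting point is that
\[
Sf=u_f^+-u_f^-
\]
vanishes on $\Sigma$ and has the known Neumann data $(\Lambda-\Lambda^*)f$. Such waves are dense among the solutions that vanish on $\Sigma$. Each such solution for $P_1$ is therefore matched with one for $P_2$ having the same Neumann data. One Carleman estimate shows both that the matching is bounded in energy and that it does not enlarge the support of Cauchy data. The Poincar\'e inequality on a small ball then shows that it acts pointwise, and the density statement replaces the Gaussian beams.

The analytic results we quote are the classical theory of the direct problem, needed already to define $\Lambda$, and propagation of singularities on a manifold without boundary. Both are also used in \cite{GO}. Nothing corresponding to the boundary microlocal analysis, the negative order theory or the beam construction of \cite[Sections~4 and~6--8]{GO} is required.

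Several ingredients are borrowed. The Carleman computation is classical; compare \cite[Chapter~28]{Ho}. Observability from Carleman estimates outside null cones with two vertices appears in the work of Shao \cite{Shao} and Jena--Shao \cite{JS}. Our density proof is a Runge type duality argument \cite{Lax} applied to the difference of the two Green operators \cite[Section~3.4]{BGP}, with a regularity step as in \cite[Lemma~5.1]{AFO1}. The pseudoconvex foliation of $\SE_p$ is due to \cite{AFO2}, from where \cite{GO} imports it. We prove the version we need, using the Riccati argument of \cite{AFO2} and a correction of the weight like that in \cite{JS}.

A different route to Lorentzian inverse problems, through distorted plane or spherical waves, has recently been developed by Oksanen, Rakesh and Salo \cite{ORS} and by Filippas and Oksanen \cite{FO}. Those results concern scalar equations whose unknown coefficients are confined to a compact set surrounded by the measurements. In Theorem~\ref{thm:main} the coefficients may differ up to the ends of the cylinder, and there are no data at $t=T$.

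\subsection{Organisation of the paper}
Section~\ref{sec:prelim} states the geometric input and three identities. Section~\ref{sec:ucp} proves the Carleman estimate, and Section~\ref{sec:direct} deduces observability and density. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:weights} constructs the weights, so that the paper does not depend on any result of \cite{AFO1,AFO2,GO}.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Lorentzian geometry}
Attach an open collar to $M_0$ to obtain $\widehat M_0$, and put $\widehat M=\RR\times\widehat M_0$. Extend $g$ to $\widehat M$ in the form \eqref{eq:cylinder}, and extend $\tilde g$ so that it remains $C^2$-close to $g$. Then $dt$ and $\pa_t$ are timelike for both metrics, and $\Sigma$ is timelike. We also extend the Hermitian bundle, the unitary connections and the potentials.

Null vectors are nonzero by convention. We write $p\le q$ if $p=q$ or if a piecewise smooth causal curve \emph{in $M$} runs from $p$ to $q$ with $t$ increasing. Lengths and norms $|\cdot|$ of tensors refer to a fixed auxiliary Riemannian metric. In a compact set, the length of a causal curve is at most a constant times the increment of $t$ along it.

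The hypotheses enter only through the following proposition, proved in Section~\ref{sec:weights}. In Minkowski space one may think of $\psi_p(t,x)=e^{\ep e^t}(|x-x_p|^2-(t-t_p)^2)$.

\begin{prop}\label{prop:weights}
Let $g$ and $\tilde g$ be as in Theorem~\ref{thm:main}. There is a real function $\psi\in C^\infty(M\times M)$ such that the functions $\psi_p=\psi(p,\cdot)$ have the following properties with respect to $\tilde g$.
\begin{enumerate}[\upshape(i)]
\item If $|t(p)|<T$, then $\psi_p\le0$ on $J^\pm(p)$ and $\psi_p>0$ on $\{t=t(p)\}\setminus\{p\}$.
\item On $\{\psi_p>0\}$ the gradient of $\psi_p$ is spacelike, and $\Hess\psi_p(L,L)>0$ for all null $L$ with $L\psi_p=0$.
\item The relatively open set
\[
\SU=\{p\in M:|t(p)|<T,\ \psi_p<0\text{ on }\{t=\pm T\}\}
\]
is path connected and contains both $\SD$ and $\{t=T_1\}$.
\end{enumerate}
\end{prop}

From here to the end of Section~\ref{sec:main} only $\tilde g$ is used, and we denote it by $g$.

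\subsection{Local computations}
For a real symmetric $2$-tensor $H$, write $H(\nabla w,\nabla w)=H^{ij}\ang{\nabla_iw,\nabla_jw}$. If $X$ is a real vector field, then
\begin{equation}\label{eq:multiplier}
2\Re\ang{\Box w,\nabla_Xw}=\bigl(\mathcal L_Xg-(\Div X)g\bigr)(\nabla w,\nabla w)+\Div Y+O(|w||\nabla w|),
\end{equation}
where $Y^i=g(\nabla w,\nabla w)X^i-2\Re\ang{\nabla^iw,\nabla_Xw}$. This is seen by expanding $\Div Y$; the error comes from the curvature of $\nabla$. If $w|_\Sigma=0$, then $g(Y,\nu)=-g(X,\nu)|\nabla_\nu w|^2$ on $\Sigma$.

Let $\mu$ be the future unit normal to the slices. The \emph{Cauchy data} of $u$ at time $s$ are $(u,\nabla_\mu u)|_{t=s}$. Set
\[
\omega_s(u,v)=\int_{\{t=s\}}\ang{\nabla_\mu u,v}-\ang{u,\nabla_\mu v}.
\]
If $Pu=Pv=0$ and $s<s'$, the divergence theorem gives Green's identity
\begin{equation}\label{eq:green}
\omega_{s'}(u,v)-\omega_s(u,v)=\int_{\Sigma\cap\{s<t<s'\}}\ang{\nabla_\nu u,v}-\ang{u,\nabla_\nu v}.
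\end{equation}

Finally, two connections on $E$ define a connection $DA=\nabla_1\circ A-A\circ\nabla_2$ on $\End(E)$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
P_1(Au)-AP_2u=-2g^{ij}(D_iA)\nabla_{2,j}u+(D^*DA+V_1A-AV_2)u .
\end{equation}

\section{Unique continuation principle}
\label{sec:ucp}
We work with the space
\[
\SK=\{u\in C^\infty(M;E):Pu=0,\ u|_\Sigma=0\}.
\]

\begin{prop}\label{prop:ucp}
Let $p\in\SU$ and $\theta,\delta>0$. There is $C>0$ such that every $u\in\SK$ satisfies
\begin{equation}\label{eq:ucp}
\|u\|_{H^1(\{\psi_p>3\theta\})}\le\delta\|u\|_{H^1(M)}+C\|\nabla_\nu u\|_{L^2(\Sigma\cap\{\psi_p>\theta\})}.
\end{equation}
\end{prop}

\begin{proof}
The compact set $K=\{\psi_p\ge\theta\}$ does not meet $\{t=\pm T\}$. By Proposition~\ref{prop:weights}(ii) and compactness, there is $\lambda_0$ such that $H=\Hess\psi_p+\lambda_0\,d\psi_p^2$ is positive on all null vectors over $K$. Finsler's lemma \cite{Fin} states that a quadratic form which is positive on the nonzero zeros of a second form becomes positive definite after adding a suitable multiple of that form. Using a partition of unity, we obtain a smooth function $m_0$ with $H+m_0g>0$ on $K$.

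Put $\phi=e^{\lambda\psi_p}$, $m=\lambda\phi m_0$ and $X=\grad\phi$. Then
\[
\Hess\phi\pm mg=\lambda\phi\,(\Hess\psi_p+\lambda\,d\psi_p^2\pm m_0g).
\]
As $\grad\psi_p$ is spacelike, we can fix $\lambda>0$ so large that
\begin{equation}\label{eq:positive}
\Hess\phi+mg>0,\qquad(\Hess\phi-mg)(X,X)>0\qquad\text{on }K.
\end{equation}

Let $v$ be a smooth section supported in $K$ with $v|_\Sigma=0$. For $\tau\ge1$ put $w=e^{\tau\phi}v$ and
\[
P_+w=\Box w-\tau^2g(X,X)w,\qquad P_-w=2\nabla_Xw+(\Div X+2m)w .
\]
Then $P_+w+\tau P_-w=e^{\tau\phi}Pv+O(\tau|w|)$. By \eqref{eq:multiplier} and integration by parts,
\begin{align*}
\Re(P_+w,P_-w)={}&2\int_M(\Hess\phi+mg)(\nabla w,\nabla w)\\
&+2\tau^2\int_M(\Hess\phi-mg)(X,X)|w|^2\\
&-\int_\Sigma g(X,\nu)|\nabla_\nu w|^2+O(\|w\|\|\nabla w\|),
\end{align*}
with norms and inner product in $L^2(M)$. Now use \eqref{eq:positive} and the inequality $2\tau\Re(P_+w,P_-w)\le\|P_+w+\tau P_-w\|^2$. For large $\tau$ the errors are absorbed, and we obtain the Carleman estimate
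\[
\tau\|\nabla w\|^2+\tau^3\|w\|^2\lesssim\|e^{\tau\phi}Pv\|^2+\tau\|e^{\tau\phi}\nabla_\nu v\|_{L^2(\Sigma)}^2 .
\]
Its left side dominates $\tau\|e^{\tau\phi}\nabla v\|^2+\tau\|e^{\tau\phi}v\|^2$ up to a constant.

Take $v=\chi(\psi_p)u$, where $\chi$ is smooth, vanishes on $(-\infty,\theta]$ and equals $1$ on $[2\theta,\infty)$. Then $Pv=[P,\chi(\psi_p)]u$ is supported where $\phi\le e^{2\lambda\theta}$, whereas $\phi>e^{3\lambda\theta}$ on $\{\psi_p>3\theta\}$. This gives \eqref{eq:ucp} with $\delta$ replaced by a fixed multiple of $\exp(-\tau(e^{3\lambda\theta}-e^{2\lambda\theta}))$ and with $C$ depending on $\tau$. It remains to take $\tau$ large.
\end{proof}

\section{Direct problem and approximate controllability}
\label{sec:direct}
We use the following classical facts; see \cite[Section~24.1]{Ho} and \cite{LLT}. They are proved by the energy method, which applies equally to systems with scalar principal part, since terms of lower order are absorbed by Gr\"onwall's inequality.
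\begin{enumerate}
\item[(D1)] If $F$ and $f$ are smooth and vanish near $t=\pm T$, the problem $Pu=F$, $u|_\Sigma=f$ has a unique smooth solution vanishing near $t=-T$, and a unique one vanishing near $t=T$. Both depend continuously on $(F,f)$ in $C^\infty$.
\item[(D2)] Smooth Cauchy data supported in a compact subset $B$ of the interior of a slice belong to a unique $u\in\SK$. Its support lies in the closure of $\bigcup_{p\in B}(J^+(p)\cup J^-(p))$.
\item[(D3)] For $u\in\SK$, the $H^1\times L^2$ norm of the Cauchy data at time $s$ is equivalent to $\|u\|_{H^1(M)}$, uniformly in $s$. Moreover $\|\nabla_\nu u\|_{L^2(\Sigma)}\lesssim\|u\|_{H^1(M)}$.
\end{enumerate}
The two estimates in (D3) come from integrating \eqref{eq:multiplier}, first with $X=\pa_t$ and then with $X$ an extension of $\nu$.

Let $\SH$ be the closure of $\SK$ in $H^1(M;E)$. By (D3), its elements have Neumann data in $L^2(\Sigma)$, and Cauchy data in $H^1_0\times L^2$ that depend continuously on time. The estimates (D3) and \eqref{eq:ucp} extend to $\SH$ by continuity. So does \eqref{eq:green}, for smooth $u$ and $v\in\SH$.

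\begin{prop}\label{prop:obs}
Every $u\in\SH$ satisfies $\|u\|_{H^1(M)}\lesssim\|\nabla_\nu u\|_{L^2(\Sigma)}$.
\end{prop}

\begin{proof}
Choose distinct points $p,p'$ of $\{t=T_1\}\subset\SU$. By Proposition~\ref{prop:weights}(i), for small $\theta$ the sets $\{\psi_p>3\theta\}$ and $\{\psi_{p'}>3\theta\}$ cover a slab around this slice. By (D3), the $H^1$ norm on the slab controls $\|u\|_{H^1(M)}$. Add the estimates \eqref{eq:ucp} for $p$ and $p'$, and take $\delta$ small.
\end{proof}

\begin{prop}\label{prop:dense}
The sections $Sf=u_f^+-u_f^-$, with $f\in C_c^\infty(\Sigma;E)$, are dense in $\SK$ in the topology of $C^\infty(M;E)$.
\end{prop}

\begin{proof}
Let $\ell$ be a continuous linear functional on $C^\infty(M;E)$ that annihilates every $Sf$. By the Hahn--Banach theorem it suffices to show that $\ell$ annihilates $\SK$.

Put $\Omega=(-T,T)\times\widehat M_0$. For $F\in C_c^\infty(\Omega;E)$, let $w_F^\pm$ be the solution of $Pw=F$ in $M$ that vanishes on $\Sigma$ and near $t=\mp T$. By (D1), the formula
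\[
(F,v)=\ell(w_F^+-w_F^-)
\]
defines a distributional section $v$ on $\Omega$, supported in $M$. If $F=P\varphi$ with $\varphi\in C_c^\infty(\Omega;E)$, then $w_F^\pm=\varphi-u_f^\pm$ for $f=\varphi|_\Sigma$. Hence $(P\varphi,v)=-\ell(Sf)=0$, that is, $Pv=0$ in $\Omega$.

We claim that $v$ is smooth. For a wave operator with scalar principal part on a manifold without boundary, the wavefront set of a solution is a union of maximal null bicharacteristics; see \cite[Section~6.1]{DH}, and \cite{Den} for systems. If $v$ were not smooth, some maximal null geodesic $\gamma$ of $\Omega$ would thus stay in $M$. It would run from $t=-T$ to $t=T$, crossing $\{t=T_1\}$ at a point $q$. Take $p\ne q$ in this slice. Then $\psi_p\circ\gamma$ is positive at $q$ and negative near both ends, so it has a positive maximum. This contradicts Proposition~\ref{prop:weights}(ii).

Being smooth and supported in $M$, the section $v$ satisfies $v=\nabla_\nu v=0$ on $\Sigma$. For $T'<T$ close to $T$, the functions $\psi_p$ with $t(p)=T_1$ are still negative on $\{t=\pm T'\}$, so Proposition~\ref{prop:obs} holds on $[-T',T']\times M_0$ with the same proof. Therefore $v=0$.

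Now let $u\in\SK$. Choose $\chi(t)$ equal to $0$ near $-T$ and to $1$ near $T$, and extend $P(\chi u)$ to $F\in C_c^\infty(\Omega;E)$. Then $w_F^+=\chi u$ and $w_F^-=(\chi-1)u$, so $\ell(u)=(F,v)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}
Assume that $\Lambda_1=\Lambda_2$. A subscript $j$ marks the objects associated with $P_j$. Let $\SR$ be the vector space of pairs of smooth waves produced by the same boundary values:
\[
\SR=\bigl\{(u_1,u_2):u_j=u_{j,f}^++u_{j,h}^-\text{ for some }f,h\in C_c^\infty(\Sigma;E)\bigr\}.
\]

\begin{prop}\label{prop:W}
There is a linear map $W:\SK_1\to\SH_2$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\|Wv\|_{H^1(M)}\lesssim\|v\|_{H^1(M)}$.
\item $\omega_{1,s}(u_1,v)=\omega_{2,s}(u_2,Wv)$ for all $(u_1,u_2)\in\SR$ and all $s$.
\item If the Cauchy data of $v$ at time $s$ are supported in a compact set $B\subset\{t=s\}\cap(\SU\setminus\Sigma)$, then so are those of $Wv$.
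\end{enumerate}
\end{prop}

\begin{proof}
Green's identity \eqref{eq:green} for $u_{j,h}^+$ and $u_{j,f}^-$ on the whole of $M$ reads
\[
(\Lambda_jh,f)_{L^2(\Sigma)}=(h,\nabla_{j,\nu}u_{j,f}^-)_{L^2(\Sigma)}.
\]
Thus the Neumann data of $u_{j,f}^-$ do not depend on $j$, and neither do those of $S_jf$.

Given $v\in\SK_1$, use Proposition~\ref{prop:dense} to choose $f_k$ with $S_1f_k\to v$. The Neumann data of $S_2f_k$ then converge to those of $v$. By Proposition~\ref{prop:obs}, the sequence $S_2f_k$ converges in $\SH_2$, and its limit is the only element of $\SH_2$ with the same Neumann data as $v$. Call it $Wv$. The map $W$ is linear, and (a) follows from Proposition~\ref{prop:obs} and (D3).

For $v_j\in\SH_j$, Green's identity gives
\[
\omega_{j,s}(u_{j,f}^++u_{j,h}^-,v_j)=\int_{\Sigma\cap\{t>s\}}\ang{h,\nabla_{j,\nu}v_j}-\int_{\Sigma\cap\{t<s\}}\ang{f,\nabla_{j,\nu}v_j}.
\]
This proves (b).

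To prove (c), let $q\in\{t=s\}\setminus B$. By Proposition~\ref{prop:weights}(i) there is $\theta>0$ with $\psi_p(q)>3\theta$ for all $p\in B$. We split the Cauchy data of $v$ by a fine partition of unity. By (D2) and linearity, we may then assume that for some $p\in B$ we have $\sup_M|\psi_p-\psi_{p'}|\le\theta$ for every $p'$ in their support. Since $\psi_{p'}\le0$ on $J^\pm(p')$, it follows from (D2) that $v=0$ on $\{\psi_p>\theta\}$. Hence the Neumann data of $Wv$ vanish on $\Sigma\cap\{\psi_p>\theta\}$. Letting $\delta\to0$ in \eqref{eq:ucp}, we find that $Wv=0$ on $\{\psi_p>3\theta\}$, which is a neighbourhood of $q$.
\end{proof}

\begin{prop}\label{prop:point}
Let $(u_1,u_2)\in\SR$ and $p\in\SU\setminus\Sigma$. If $u_2(p)=0$, then $u_1(p)=0$.
\end{prop}

\begin{proof}
Let $s=t(p)$, and let $B_\ep$ be the closed coordinate ball of radius $\ep$ about $p$ in $\{t=s\}$. Choose smooth functions $\rho_\ep\ge0$ supported in $B_\ep$, with integral $1$ and $\|\rho_\ep\|_{L^2}\lesssim\ep^{-n/2}$. Let $v_\ep\in\SK_1$ have Cauchy data $(0,\rho_\ep u_1)$ at time $s$, and let $(a_\ep,b_\ep)$ be the Cauchy data of $Wv_\ep$. By Proposition~\ref{prop:W}(a) and (D3),
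\[
\|a_\ep\|_{H^1}+\|b_\ep\|_{L^2}\lesssim\ep^{-n/2}.
\]
By Proposition~\ref{prop:W}(c), both sections are supported in $B_\ep$. The Poincar\'e inequality therefore gives $\|a_\ep\|_{L^2}\lesssim\ep^{1-n/2}$. Since $u_2=O(\ep)$ on $B_\ep$, Proposition~\ref{prop:W}(b) yields
\begin{align*}
\int_{\{t=s\}}\rho_\ep|u_1|^2&=|\omega_{1,s}(u_1,v_\ep)|=|\omega_{2,s}(u_2,Wv_\ep)|\\
&\le\|\nabla_{2,\mu}u_2\|_{L^2(B_\ep)}\|a_\ep\|_{L^2}+\|u_2\|_{L^2(B_\ep)}\|b_\ep\|_{L^2}\lesssim\ep .
\end{align*}
The left side tends to $|u_1(p)|^2$ as $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\in\SU\setminus\Sigma$. By (D2), the $1$-jet at $p$ of an element of $\SK_2$ can be prescribed freely. The space of $1$-jets is finite dimensional, so by Proposition~\ref{prop:dense} every $1$-jet at $p$ is attained by some $S_2f$. Note that $(S_1f,S_2f)\in\SR$.

In particular $u_2(p)$ takes every value in $E_p$ as $(u_1,u_2)$ runs through $\SR$. By Proposition~\ref{prop:point}, there is a unique $A(p)\in\End(E_p)$ such that
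\begin{equation}\label{eq:A}
u_1(p)=A(p)u_2(p)\qquad\text{for all }(u_1,u_2)\in\SR .
\end{equation}
Applying this to $N$ pairs whose second components form a frame near $p$, we see that $A$ is smooth on $\SU\setminus\Sigma$.

For $u=S_2f$ the left side of \eqref{eq:leibniz} vanishes on $\SU\setminus\Sigma$. As the $1$-jet of $u$ at any point is arbitrary, we obtain first $DA=0$ and then
\begin{equation}\label{eq:gauge}
\nabla_1A=A\nabla_2,\qquad V_1A=AV_2 .
\end{equation}

Consider a coordinate half-ball in $\SU$ centred on $\Sigma$. In its interior, $A$ is obtained by $D$-parallel transport along segments from one interior point. The connection $D$ is smooth on $M$, so $A$ extends smoothly to $\SU$, and \eqref{eq:A} and \eqref{eq:gauge} persist. For the pair $(u_{1,f}^+,u_{2,f}^+)$, equation \eqref{eq:A} gives $f=Af$ on $\SU\cap\Sigma$. Hence $A=\Id$ there.

Finally, by Proposition~\ref{prop:weights}(iii) any $p\in\SU$ is reached by a path in $\SU$ starting on $\Sigma$. Transport a $G$-frame $e$ along this path using $\nabla_2$. By \eqref{eq:gauge}, $Ae$ is the transport of the same initial frame using $\nabla_1$. So $e$ and $Ae$ are both $G$-frames at $p$, and $A$ is a $G$-section. In particular $A^*=A^{-1}$, and \eqref{eq:gauge} is the assertion of the theorem.
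\end{proof}

\section{Construction of the weights}
\label{sec:weights}
It remains to prove Proposition~\ref{prop:weights}, a version of \cite[Proposition~3.5]{AFO2}. The weight is a small modification of the signed squared distance. Geodesics of $\tilde g$ between points of $M$ may leave $M$, so we work in $\widehat M$ and do not claim that $\tilde g$ satisfies (H2).

\subsection{The exponential map}
In this subsection all notions refer to the unperturbed metric $g$. Causal curves between nearby points are short. By \cite[Lemma~14.2]{ON} we therefore have the following local fact.
\begin{enumerate}
\item[(L)] If two distinct, sufficiently close points of $M$ are causally related, the short geodesic of $\widehat M$ joining them is causal.
\end{enumerate}
For $v\in T_p\widehat M$, let $\gamma_v$ be the geodesic with initial velocity $v$, and write $\Exp v=(p,\gamma_v(1))$. Put
\[
\SZ=\{v:g(v,v)\ge0,\ \gamma_v([0,1])\subset M\},\qquad\SY=\Exp\SZ .
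\]
By (H2), the pairs in $M\times M$ that are not causally related are exactly the images of the spacelike vectors in $\SZ$.

\begin{lem}\label{lem:exp}
The set $\SZ$ is compact, and $\Exp$ maps a neighbourhood of $\SZ$ in $T\widehat M$ diffeomorphically onto a neighbourhood $\SO$ of $\SY$.
\end{lem}

\begin{proof}
Leaving $M$ is an open condition on a geodesic. For compactness it is thus enough to exclude a null or spacelike geodesic $\gamma:[0,b)\to M$ that cannot be continued in $\widehat M$. Such a geodesic has infinite length, so it is not null. The limit set of $\dot\gamma/|\dot\gamma|$ is nonempty and invariant under the geodesic flow parametrised by length. Hence there is a geodesic $\sigma$ of infinite length consisting of limit points of $\gamma$, and it too must be spacelike. Let $q=\sigma(0)=\lim\gamma(s_k)$, where $s_k\to b$.

Suppose that $q\in\SE_{\gamma(s)}$ for some $s$. By the continuity of $\exp_{\gamma(s)}^{-1}$, the vectors $(s_k-s)\dot\gamma(s)$ converge in the domain of $\exp_{\gamma(s)}$. Then $\gamma$ can be continued, which is false. So every point of $\gamma$ is causally related to $q$. By (L) and passage to the limit, $r\dot\sigma(0)$ is causal for small $r\ne0$. This is a contradiction.

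The map $\Exp$ is injective on $\SZ$ by the two parts of (H2). It remains to see that its differential is invertible at each $v\in\SZ$. This is clear for $v=0$, and is part of (H2) for spacelike $v$. For null $v$, let $Y$ be a Jacobi field along $\gamma_v$ with $Y(0)=Y(1)=0$. Then $Y$ and $Y'$ are orthogonal to $\dot\gamma_v$, so $g(Y,Y)\ge0$ and, by (H1),
\[
\tfrac12g(Y,Y)''=g(Y',Y')-g(R(Y,\dot\gamma_v)\dot\gamma_v,Y)\ge0 .
\]
Hence $g(Y,Y)=0$. Thus $Y$ is proportional to $\dot\gamma_v$, so $Y''=0$ and $Y=0$.
\end{proof}

Define $\Psi\in C^\infty(\SO)$ by $\Psi(\Exp v)=g(v,v)$. By the Gauss lemma,
\begin{equation}\label{eq:gauss}
\grad_p\Psi=-2v,\qquad\grad_q\Psi=2\dot\gamma_v(1)\qquad\text{at }(p,q)=\Exp v .
\end{equation}
Call a motion of a pair of points \emph{separating} if the later point moves along a causal curve to the future, or the earlier one along a causal curve to the past. Call it \emph{vertical} if the curve is tangent to $\pa_t$. Where $\Psi\le0$ and $p\ne q$, the vector $v$ is causal. By \eqref{eq:gauss}, the derivative of $\Psi$ along a separating motion is then nonpositive, and it is negative for a vertical one. Also $\Psi<0$ at distinct nearby points of a vertical line. This proves the following.
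\begin{enumerate}
\item[(M)] During a separating motion in $\SO$, a negative value of $\Psi$ stays negative. If the motion is vertical, a zero value becomes negative at once.
\end{enumerate}

\begin{lem}\label{lem:sign}
After shrinking $\SO$, we have $\Psi<0$ on $(\SO\cap(M\times M))\setminus\SY$.
\end{lem}

\begin{proof}
By (L) and (H2), nearby points of $M$ are causally related exactly when $\Psi\le0$. Every causal curve can be cut into a fixed number of short pieces. By compactness, the relation $\le$ is therefore closed.

Let $(p_k,q_k)\in(M\times M)\setminus\SY$ converge to $(p,q)\in\SY$. We must show that $\Psi(p_k,q_k)<0$ for large $k$. These pairs are causally related, and by time reversal we may assume that $p_k\le q_k$. Lower $q_k$ vertically to the first point $q_k'$ with $(p_k,q_k')\in\SY$. This happens at the latest on the slice of $p_k$. By closedness $p_k\le q_k'$, and so $\Psi(p_k,q_k')=0$.

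Any limit point $q'$ of $q_k'$ satisfies $p\le q'\le q$, the second step being vertical. As $(p,q)\in\SY$, the points $p$ and $q$ coincide or are joined by a null geodesic, and (H2) forces $q'=q$. For large $k$ the vertical motion from $(p_k,q_k')$ to $(p_k,q_k)$ thus stays in $\SO$, and (M) applies.
\end{proof}

\subsection{Causal properties}
Fix $\chi\in C_c^\infty(\SO;[0,1])$ equal to $1$ near $\SY$. As $\tilde g\to g$ in $C^2$, the geodesic flows converge in $C^1$ on compact sets. By Lemma~\ref{lem:exp}, the map $\widetilde\Exp$ of $\tilde g$ then has a smooth inverse near $\spt\chi$, converging to $\Exp^{-1}$ in $C^1$. Define $\tilde\Psi$ from this inverse as before, and put
\[
\Theta_{\tilde g}=\chi\tilde\Psi-(1-\chi)\in C^\infty(M\times M).
\]
We have $\Theta_{\tilde g}\to\Theta_g$ uniformly, and $\Theta_g<0$ outside $\SY$ by Lemma~\ref{lem:sign}. So $\{\Theta_{\tilde g}\ge0\}$ lies in any prescribed neighbourhood of $\SY$ once $\tilde g$ is close to $g$. In particular $\Theta_{\tilde g}=\tilde\Psi$ near this set. The proof of (M) applies to $\tilde\Psi$, so (M) holds for $\Theta_{\tilde g}$ and all $\tilde g$-separating motions in $M$. We set
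\[
\psi(p,q)=e^{a(q)}\Theta_{\tilde g}(p,q),\qquad a=\ep e^{\lambda t},
\]
with positive constants $\lambda$ and $\ep$ to be chosen. They do not affect the sign of $\psi$.

\begin{proof}[Proof of Proposition~\ref{prop:weights}\textup{(i)} and \textup{(iii)}]
Let $|t(p)|<T$ and $p\le q$. For $p'$ vertically just below $p$, property (M) gives $\psi(p',p)<0$ and then $\psi(p',q)<0$. Letting $p'\to p$, we get $\psi(p,q)\le0$. The case $q\le p$ is similar. Two distinct points of one slice form a pair in $\SY$, where $\chi=1$. The geodesic between them is spacelike, because $t$ is strictly monotone along causal geodesics. This proves (i).

If $p\in\SD$, then $|t(p)|<T$ and $\{t=\pm T'\}\subset J^\pm(p)$ for some $T'<T$. By (i) and (M), $p\in\SU$. Applied to $g$ itself, this argument and (H5$'$) show that $\Theta_g<0$ on the compact set $\{t=T_1\}\times\{t=\pm T\}$. The inequality persists for $\Theta_{\tilde g}$, so $\{t=T_1\}\subset\SU$. By (M), the set $\SU$ meets each vertical line in an interval. It contains a whole slice, so it is path connected.
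\end{proof}

\subsection{Pseudoconvexity}
\begin{proof}[Proof of Proposition~\ref{prop:weights}\textup{(ii)}]
All notions now refer to $\tilde g$, which we write as $\ang{\cdot,\cdot}$. Let $\psi(p,q)>0$ and $(p,q)=\widetilde\Exp\,v$, and put $r=\ang{v,v}^{1/2}$. For $\tilde g$ close to $g$, the vectors $sv$ with $0\le s\le1$ are as close as we like to $\SZ$. Hence $|v|$, the curvature and parallel transport along $\gamma_v$, and the inverse of $d\exp_p$ at $sv$ are uniformly bounded. Moreover, given $\eta>0$, hypothesis (H1) and compactness allow us to take $\tilde g$ so close to $g$ that
\begin{equation}\label{eq:curv}
\ang{R(L,w)w,L}\le\eta|L\wedge w|^2\qquad\text{for null $L$ and $w\perp L$}
\end{equation}
along $\gamma_v$. The constants below do not depend on $p$, $q$, $\tilde g$, $\eta$ or $\ep\le1$.

Fix $\lambda$ so large that, for all null $L$,
\[
\Hess a(L,L)=\ep\lambda e^{\lambda t}\bigl(\lambda(Lt)^2+\Hess t(L,L)\bigr)\ge c_0\ep|L|^2
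\]
with $c_0>0$. By \eqref{eq:gauss}, at $q$ we have $\ang{\grad\psi_p,\grad\psi_p}=e^{2a}r^2(4+O(\ep))$, which is positive for small $\ep$. For $n=1$ there is nothing more to prove, so let $n\ge2$.

\emph{Step 1: the Riccati equation.} Identify the tangent spaces along $\gamma_v$ by a parallel orthonormal frame $e_0,\dots,e_n$. Choose it so that $e_0$ is normal to the slice at $p$ and $v=v_0e_0+v_1e_1$ with $v_1>|v_0|$. Let $R_v(s)=R(\cdot,v)v$, and solve $\Phi''=-R_v\Phi$ with $\Phi(0)=0$ and $\Phi'(0)=\Id$. Then $\Phi(s)=s\,d(\exp_p)_{sv}$, so $\Phi^{-1}=O(1/s)$. The operator $B=(s\Phi'-\Phi)\Phi^{-1}$ is symmetric for $\ang{\cdot,\cdot}$ and satisfies
\begin{equation}\label{eq:riccati}
Bv=0,\qquad B=O(s^2),\qquad(sB)'=-B^2-s^2R_v .
\end{equation}
The bound follows from $(s\Phi'-\Phi)'=-sR_v\Phi$. Differentiating \eqref{eq:gauss} shows that the Hessian of $\tilde\Psi(p,\cdot)$ at $q$ is $2\ang{(\Id+B(1))\,\cdot\,,\cdot}$.

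The space $v^\perp$ has the orthonormal basis $z,e_2,\dots,e_n$, where $z=(v_1e_0+v_0e_1)/r$ is timelike. Modulo $v$ we have $z\equiv(r/v_1)e_0$, and $r\le v_1$. Hence the matrix of $B$ on $v^\perp$ in this basis is also $O(s^2)$. For the same reason, if $y$ is a unit vector in the span of $e_2,\dots,e_n$, the null vector $L=z+y$ satisfies $|L\wedge v|\lesssim|v|$.

\emph{Step 2: a lower bound for $B(1)$.} Let $\kappa(s)$ be the minimum of $s\ang{B(s)L,L}$ over these vectors $L=z+y$. This function is Lipschitz, with $\kappa(0)=0$. At a minimiser, varying $y$ shows that $BL=\alpha z+\beta y$ with $\alpha,\beta=O(s^2)$. Thus $\kappa=s(\beta-\alpha)$ and $\ang{B^2L,L}=\beta^2-\alpha^2=O(|\kappa|)$. By \eqref{eq:curv} and \eqref{eq:riccati}, wherever $\kappa$ is differentiable we have
\[
\kappa'=\ang{(sB)'L,L}\ge-C|\kappa|-C\eta|v|^2 .
\]
Gr\"onwall's inequality gives $\kappa(1)\ge-C\eta|v|^2$.

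Up to sign, a causal vector $X\in v^\perp$ has the form $\alpha z+\beta y$ with $0\le\beta\le\alpha$. Expanding gives
\[
\ang{B(1)X,X}=\beta^2\ang{B(1)(z+y),z+y}+O(\alpha^2-\beta^2).
\]
The $e_0$-component of $X$ is $\alpha v_1/r$, so $\beta|v|\lesssim r|X|$. Therefore
\begin{equation}\label{eq:B}
\ang{B(1)X,X}\ge-C\eta r^2|X|^2-C|\ang{X,X}| .
\end{equation}

\emph{Step 3: the effect of the factor $e^a$.} Let $L$ now be any null vector at $q$ with $L\psi_p=0$, that is, $2\ang{L,v}=-r^2La$. The vector $X=L+\frac12(La)v$ lies in $v^\perp$, and satisfies $\ang{X,X}=-\frac14r^2(La)^2$ and $|X|\lesssim|L|$. Using $Bv=0$ and \eqref{eq:B}, we find
\begin{align*}
\frac{\Hess\psi_p(L,L)}{\psi_p}&=\frac2{r^2}\ang{B(1)X,X}+\Hess a(L,L)-(La)^2\\
&\ge(c_0\ep-C\ep^2-C\eta)|L|^2 .
\end{align*}
This is positive if we choose first $\ep$ and then $\eta$ small.
\end{proof}

\end{document}
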